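# SHARP EFFICIENCY RATES FOR TRANSFORM MARTINGALE ESTIMATING FUNCTIONS

Claude

*Autonomous unpublished manuscript*

Quasi-score functions built from a conditional integral transform are known to approach the score function along a complete sequence of kernels. We determine the exact speed of this approximation for the characteristic function, when the conditional densities have tails of order $|y|^{-1-\alpha}$, $\alpha>0$, and the scores are smooth. The least information lost with $k$ frequencies is asymptotic to $Kk^{-1-\alpha}$ for an explicit constant $K$, and asymptotically optimal frequencies have an explicit limiting distribution. For $\alpha<2$, choosing the frequencies one at a time by maximizing the martingale information attains the optimal order. Uniform spacing generally does not, and for the index of a stable law it loses at least a factor of order $k$.

**1. Introduction.** Many discrete time processes have a simple conditional transform but no usable likelihood. Merkouris [7] estimates their parameters by projecting the score onto the martingales generated by the transform kernel at $k$ points. His main result ([7], Theorem 1) states that the conditional efficiency tends to one if the points run through a sequence whose kernels are complete. It gives no rate and does not say where the points should lie. Nor does it cover the stepwise choice of points recommended in [7], since that choice is not known to produce a complete sequence.

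Arbitrarily high efficiency of transform methods goes back to Feuerverger and McDunnough [5] and Brant [3]; see Singleton [12] for Markov models. Carrasco, Chernov, Florens and Ghysels [4] reach full efficiency with a regularized continuum of frequencies. For stable laws, Matsui and Sueishi [6] prove efficiency of the projected score estimator on a growing uniform grid, and Besbeas and Morgan [2] compare spacings numerically. To our knowledge, the best efficiency attainable with $k$ frequencies has not been determined asymptotically in this literature.

The closest quantitative results concern sampling designs for integrals of random processes. Sacks and Ylvisaker [9] and Ritter [8] find asymptotically optimal designs on a compact interval for processes that behave locally like Brownian motion or its iterated integrals. These correspond to $\alpha=1,3,5,\ldots$ here. Stein [13] treats fractional orders for designs generated by median sampling. The form of our constant and limiting density is the one suggested by those papers. What we add is a matching lower bound over all designs, for every $\alpha>0$ and for unequal tails. We also allow an unbounded frequency range and a weight function that need not be integrable at the origin, as the score for a tail index requires.

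The stepwise procedure is a form of orthogonal least squares, called the $f/P$-greedy rule in kernel interpolation. Optimal rates are known for a different rule, which maximizes the correlation with the residual (Siegel and Xu [11]; Santin, Wenzel and Haasdonk [10]). For the $f/P$ rule, the exponent in the bounds of [10, 16] does not improve with the smoothness of the kernel. We obtain the optimal exponent in the infinite variance case.

Section 2 fixes notation and shows that the stepwise procedure converges for any kernel class. The later sections concern the characteristic function and heavy tails. Section 3 gives the exact asymptotics of the least information loss, and Section 4 shows that the stepwise procedure has the same order. Uniform spacing is examined in Section 5, and Section 6 contains two examples.

## 2. The information lost by a transform quasi-score function.

2.1. *The setting.* Let $Y_1,\ldots,Y_n$ be real observations whose law depends on a scalar $\theta$. Vector parameters are treated in Remark 2. Write $f_j$ for the conditional density of $Y_j$ given the past and $s_j=\partial\log f_j/\partial\theta$. Let $(\cdot,\cdot)_j$ and $\|\cdot\|_j$ refer to $L^2(f_j)$. As in [7], $s_j$ is conditionally centered and square integrable, and differentiation under the integral sign is permitted. The score $S_n=\sum_js_j(Y_j)$ has conditional information $I_{S_n}=\sum_j\|s_j\|_j^2$, which we take to be positive. We fix $n$, $\theta$ and the sample path. Constants $c,C>0$ may depend on these, but never on the points selected.

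Given a kernel class $\{g_t,t\in T\}$ contained in each $L^2(f_j)$, a *design* is a finite set $D\subset T$. Let $V_D$ be the span of $1$ and the components of $g_t$, $t\in D$. Up to sign, the $j$th term of the quasi-score function $G_n^*(D)$ is the projection of $s_j$ onto $V_D$ in $L^2(f_j)$ ([7], Lemma 1 and Remark 1). If $r_j$ is the residual of this projection, the information lost is

$$
\Lambda(D)=I_{S_n}-I_{G_n^*(D)}=\sum_{j=1}^n\|r_j\|_j^2 ,
$$

and $\operatorname{eff}_c(G_n^*(D),S_n)=1-\Lambda(D)/I_{S_n}$. We put $\Lambda_k=\inf_{|D|\le k}\Lambda(D)$.

2.2. *Stepwise selection.* The gain available from one more point is

$$
\Delta(D)=\sup_{t\in T}\{\Lambda(D)-\Lambda(D\cup\{t\})\}.
$$

A sequence $D_{k+1}=D_k\cup\{t_{k+1}\}$, started at any design $D_0$, is *stepwise* if

$$
\Lambda(D_k)-\Lambda(D_{k+1})\ge\gamma\Delta(D_k)
$$

for some $\gamma\in(0,1]$ and all $k$. The procedure of [7] has $\gamma=1$, and smaller values allow for inexact maximization. The gain from $t$ is the sum of the squared norms of the projections of the $r_j$ onto $V_{D\cup\{t\}}$. Hence

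$$
|(r_j,v)_j|\le\Delta(D)^{1/2}\|v\|_j,\qquad v\in V_{D\cup\{t\}},\ t\in T, \tag{1}
$$

where complex coefficients are allowed in $v$. A standard argument for greedy algorithms (see Temlyakov [14]) now removes the need to verify completeness of the selected kernels.

PROPOSITION 1. *For any kernel class and any stepwise sequence, $\Lambda(D_k)$ decreases to $\sum_j\operatorname{dist}^2(s_j,\bar V_j)$, where $\bar V_j$ is the closed span in $L^2(f_j)$ of $1$ and the whole class. In particular, the efficiency tends to one under the hypothesis of Theorem 1 of* [7]*, and always for the characteristic function.*

PROOF. The spaces $V_{D_k}$ increase, so the $j$th residuals converge to some $r_j^\infty$ with $s_j-r_j^\infty\in\bar V_j$. The gains are summable, so $\Delta(D_k)\to0$, and (1) gives $r_j^\infty\perp\bar V_j$. For the characteristic function, $\bar V_j=L^2(f_j)$ by the uniqueness theorem for Fourier transforms. $\square$

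2.3. *The characteristic function and heavy tails.* From now on $g_t(y)=(\cos ty,\sin ty)$ and $T=(0,\infty)$. The complex span of $V_D$ is then generated by the $e^{i\tau y}$ with $\tau\in Z(D)=\{0\}\cup D\cup(-D)$. Fix $\alpha>0$, write $\langle y\rangle=(1+y^2)^{1/2}$ and $w(y)=\langle y\rangle^{-1-\alpha}$, and let $\|\cdot\|_w$ be the norm of $L^2(w)$. We assume the following for each $j$.

(A) $cw\le f_j\le Cw$, and $|y|^{1+\alpha}f_j(y)\to c_j^\pm$ as $y\to\pm\infty$.

(B) $s_j$ is smooth, and for some $a\in(0,\alpha/2)$ we have $|s_j^{(m)}(y)|\le C_m\langle y\rangle^{a-m}$ for all $m\ge0$.

The restriction $a<\alpha/2$ is the condition for $\langle y\rangle^a$ to lie in $L^2(f_j)$.

Let $\hat g(t)=(2\pi)^{-1}\int g(y)e^{-ity}dy$. Denote by $\omega_j$ the restriction of the tempered distribution $\hat s_j$ to $t\ne0$.

LEMMA 1. *Under* (B)*, $\omega_j$ is smooth and, for all $m,M\ge0$,*

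$$
|\omega_j^{(m)}(t)|\le C_{m,M}|t|^{-1-a-m}\langle t\rangle^{-M}. \tag{2}
$$

PROOF. Split $s_j$ by a smooth dyadic partition of unity into pieces supported where $\langle y\rangle\asymp2^l$, $l\ge0$. By integration by parts, the $m$th derivative of the transform of the $l$th piece is $O(2^{l(1+a+m)}\langle2^lt\rangle^{-N})$ for every $N$. Sum over $l$. $\square$

Since $s_j$ is real, $|\omega_j|$ is even. Define

$$
\Omega(t)=\sum_{j=1}^n(c_j^++c_j^-)|\omega_j(t)|^2,\qquad
W=\int_0^\infty\Omega(t)^{1/(2+\alpha)}dt,\qquad
\kappa=\frac{2\zeta(1+\alpha)}{(2\pi)^\alpha},
$$

where $\zeta$ is Riemann's zeta function. The integral $W$ is finite by (2), because $2(1+a)<2+\alpha$. It is positive unless every $s_j$ is a polynomial.

## 3. Optimal combinations of $k$ frequencies.

3.1. *A lower bound for arbitrary designs.* We write the power tail as a mixture of exponential weights. For each weight we test the residual against a function built from a Blaschke product that vanishes on the design. Such products are a classical source of lower bounds for quadrature of analytic functions; see Andersson and Bojanov [1].

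LEMMA 2. *Assume* (A) *and* (B)*, and let $|D_k|\le k$. Suppose that, along a sequence of values of $k$, the measures giving mass $1/k$ to each point of $D_k$ converge vaguely on $[0,\infty)$. Let $p$ be the density of the absolutely continuous part of the limit. Then, along that sequence,*

$$
\liminf k^{1+\alpha}\Lambda(D_k)\ge\kappa\int_0^\infty\frac{\Omega(t)}{p(t)^{1+\alpha}}\,dt,
$$

*with the conventions $0/0=0$ and $c/0=\infty$.*

PROOF. We may pass to a subsequence and assume that $k^{1+\alpha}\Lambda(D_k)$ has a finite limit. Fix $j$, drop it from the notation, and write $r_k$ for the residual under $D_k$. By (A),

$$
\int_{|y|\le\sqrt k}r_k^2\,dy\le Ck^{(1+\alpha)/2}\Lambda(D_k)\to0. \tag{3}
$$

*Step 1: the Blaschke products.* Fix $x>0$, put $\lambda=x/k$, and let

$$
B_k(z)=\prod_{\tau\in Z(D_k)}\frac{z-\tau}{z-\tau+i\lambda}.
$$

Then $|B_k|\le1$ on $\operatorname{Im}z\ge-\lambda/2$, with equality on the boundary line. The measures giving mass $1/k$ to each point of $Z(D_k)$ have mass at most $3$. They converge vaguely to a measure $\mu$ on $\mathbb R$ whose absolutely continuous part has density $p(|t|)$. Taking logarithms, we find for $\operatorname{Im}z>0$ that

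$$
B_k(z)\to B(z)=\exp\Big(-ix\int\frac{d\mu(\tau)}{z-\tau}\Big).
$$

Now $-\log|B|$ is $\pi x$ times the Poisson integral of $\mu$. By Fatou's theorem, the boundary values satisfy

$$
|B(t)|^2=e^{-2\pi xp(|t|)}\quad\text{a.e.} \tag{4}
$$

Bounded analytic functions on the upper half-plane are the Poisson integrals of their boundary values, and the Poisson kernels span a dense subspace of $L^1(\mathbb R)$. Therefore $B_k\to B$ weak-$*$ in $L^\infty(\mathbb R)$.

*Step 2: test functions.* Write $\tilde u(z)=\int u(y)e^{izy}dy$, and fix an integer $M>a+1$. For a complex $h\in C_c^\infty(\mathbb R)$ put $g=h^{(M)}$ and $G(z)=\tilde g(z)=(-iz)^M\tilde h(z)$. Let $u_k$ be the convolution of $g$ with all the measures

$$
\delta_0-\lambda e^{-(\lambda+i\tau)y}1_{\{y>0\}}\,dy,\qquad\tau\in Z(D_k).
$$

Then $\tilde u_k=GB_k$ on $\operatorname{Im}z>-\lambda$. The function $u_k$ vanishes to the left of the support of $g$. At $+\infty$, it and its derivatives are $O(e^{-\lambda'y})$ for every $\lambda'<\lambda$. Plancherel's theorem on the lines $\operatorname{Im}z=0$ and $\operatorname{Im}z=-\lambda/2$ gives

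$$
\int|u_k|^2dy\le\int|g|^2dy,\qquad
\int|u_k|^2e^{\lambda y}dy=\int|g|^2e^{\lambda y}dy\to\frac1{2\pi}\int|G|^2dt.
$$

By Step 1, $u_k$ converges weakly in $L^2(\mathbb R)$ to the function with transform $GB$. Weak lower semicontinuity of the norm on each bounded interval yields

$$
\liminf\int_{|y|\le\sqrt k}|u_k|^2e^{\lambda y}dy\ge\frac1{2\pi}\int|GB|^2dt.
$$

Subtracting,

$$
\limsup\int_{\sqrt k}^\infty|u_k|^2e^{\lambda y}dy\le\frac1{2\pi}\int|G|^2(1-|B|^2)\,dt. \tag{5}
$$

Since $\tilde u_k$ vanishes on $Z(D_k)$, we have $\int vu_k\,dy=0$ for $v\in V_{D_k}$. Also $s^{(M)}\in L^2(\mathbb R)$, so its transform $(it)^M\omega$ is square integrable. Integrating by parts $M$ times and using Parseval's identity, we get

$$
\int r_ku_k\,dy=\int su_k\,dy=\int\omega GB_k\,dt\to\int\omega GB\,dt.
$$

By (3), the range $y\le\sqrt k$ contributes $o(1)$ to the first integral. Put

$$
\ell(x)=\liminf\int_{\sqrt k}^\infty r_k^2e^{-xy/k}dy.
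$$

If $\ell(x)<\infty$, the Cauchy–Schwarz inequality and (5) give

$$
\Big|\int\omega GB\,dt\Big|^2\le\frac{\ell(x)}{2\pi}\int|G|^2(1-|B|^2)\,dt. \tag{6}
$$

*Step 3: optimization and mixing.* Both sides of (6) are continuous in $h$ for the norm of the Sobolev space $H^M(\mathbb R)$. Hence (6) extends to every bounded measurable $G$ with compact support in $\mathbb R\setminus\{0\}$. Take $G=\overline{\omega B}/(1-|B|^2+\varepsilon)$ on $\varepsilon\le|t|\le1/\varepsilon$ and $G=0$ elsewhere, and let $\varepsilon\downarrow0$. With (4), this gives

$$
\ell(x)\ge2\pi\int\frac{|\omega B|^2}{1-|B|^2}\,dt=4\pi\int_0^\infty\frac{|\omega(t)|^2}{e^{2\pi xp(t)}-1}\,dt,
$$

which is trivially true also when $\ell(x)=\infty$. For $y,q>0$ we have

$$
\int_0^\infty x^\alpha e^{-xy/k}dx=\Gamma(1+\alpha)\Big(\frac ky\Big)^{1+\alpha},\qquad
\int_0^\infty\frac{x^\alpha\,dx}{e^{qx}-1}=\frac{\Gamma(1+\alpha)\zeta(1+\alpha)}{q^{1+\alpha}}.
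$$

Condition (A) and Fatou's lemma therefore imply

$$
\liminf k^{1+\alpha}\int_{\sqrt k}^\infty r_k^2f\,dy
\ge\frac{c^+}{\Gamma(1+\alpha)}\int_0^\infty x^\alpha\ell(x)\,dx
\ge c^+\kappa\int_0^\infty\frac{|\omega|^2}{p^{1+\alpha}}\,dt.
$$

Reflection $y\mapsto-y$ preserves $V_{D_k}$ and $|\omega|$, so the left tail obeys the same bound with $c^-$. Add the two bounds and sum over $j$. $\square$

3.2. *Approximation by periodization.* The upper bound uses wrapping, as in Brant [3], but with a separate period for each narrow band of frequencies. For a Schwartz function $g$ and $L\ge1$, put $E_Lg(y)=\sum_{m\ne0}g(y-mL)$.

LEMMA 3. *Let $g,g_1,\ldots,g_N$ be real Schwartz functions.*

(i) *If $\hat g$ is supported in $J\cup(-J)$ for a compact interval $J\subset(0,\infty)$, then $g+E_Lg\in V_D$ with $D=J\cap(2\pi/L)\mathbb Z$.*

(ii) *$\|E_Lg\|_w^2\le CL^{-1-\alpha}$, and $E_Lg$ and each of its derivatives are $O(L^{-1-\alpha})$ on $[-1,1]$. These bounds are uniform on bounded subsets of the Schwartz space.*

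(iii) *If* (A) *holds and $p_1,\ldots,p_N>0$ have pairwise irrational ratios, then*

$$
k^{1+\alpha}\Big\|\sum_lE_{2\pi kp_l}g_l\Big\|_j^2\to\kappa(c_j^++c_j^-)\sum_lp_l^{-1-\alpha}\int_0^\infty|\hat g_l|^2dt.
$$

PROOF. Part (i) is Poisson's summation formula.

For (ii), note that $\sum_m|g(y-mL)|\le C$ and $w(y+u)\le C\langle y\rangle^{1+\alpha}w(u)$. Thus, for $m_0\ge1$,

$$
\Big\|\sum_{|m|\ge m_0}g(\cdot-mL)\Big\|_w^2\le C\sum_{|m|\ge m_0}\int|g(y)|w(y+mL)\,dy\le Cm_0^{-\alpha}L^{-1-\alpha}. \tag{7}
$$

The bounds on $[-1,1]$ follow from rapid decay.

For (iii), let $u,u'\ne0$ and consider

$$
k^{1+\alpha}\int g_l(y-ku)g_{l'}(y-ku')f_j(y)\,dy.
$$

Shift $y$ by $ku$ and apply dominated convergence. The limit is $0$ if $u\ne u'$. It is $c_j^{\operatorname{sign}u}|u|^{-1-\alpha}\int g_l^2$ if $u=u'$ and $l=l'$. The numbers $2\pi mp_l$, $m\ne0$, are distinct, and (7) controls the terms with large $|m|$ uniformly in $k$. Summation, with $\int g_l^2=4\pi\int_0^\infty|\hat g_l|^2$, gives (iii). $\square$

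We next show that very low and very high frequencies need only a small share of the design. Let $d$ be the largest integer strictly below $\alpha/2$. For an even real $\chi\in C_c^\infty(\mathbb R\setminus\{0\})$, let $s_j^\chi$ be the real Schwartz function with transform $\chi\omega_j$.

LEMMA 4. *Assume* (B) *and let $\varepsilon>0$. There is such a $\chi$, with $0\le\chi\le1$, having the following property. For every $k\ge1$, some design $D$ with $|D|\le\varepsilon k+d$ satisfies*

$$
\inf_{v\in V_D}\|s_j-s_j^\chi-v\|_w\le\varepsilon k^{-(1+\alpha)/2},\qquad1\le j\le n.
$$

PROOF. Enlarge $a$ if necessary and choose $b$ so that $d<a<b<\alpha/2\le d+1$. Let $[g]$ be the distance in $L^2(w)$ from $g$ to the polynomials of degree at most $d$. For $m\le d$, the function $(\eta^{-1}\sin\eta y)^m$ lies in $V_{\{\eta,\ldots,d\eta\}}$ and tends to $y^m$ in $L^2(w)$ as $\eta\to0$. So $d$ points approximate all the polynomial terms as closely as we wish, and it suffices to work with the seminorm $[\,\cdot\,]$.

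If $g$ is smooth and $P$ is its Taylor polynomial of degree $d$ at $0$, then

$$
|g(y)-P(y)|\le C\|g\|_{C^{d+1}[-1,1]}|y|^b+|g(y)|1_{\{|y|>1\}}.
$$

Consequently, for all $\rho>0$,

$$
[g(\rho\,\cdot)]\le C(\rho^b+\rho^{\alpha/2})\big(\|g\|_{C^{d+1}[-1,1]}+\|g\|_w\big). \tag{8}
$$

Take a smooth even $\varphi$ that equals $1$ on $[-1,1]$, vanishes outside $[-2,2]$, and is nonincreasing on $[0,\infty)$. Put $\psi(t)=\varphi(t)-\varphi(2t)$. For $l\in\mathbb Z$, let $s_{jl}$ have transform $\psi(2^{-l}t)\omega_j(t)$. By (2),

$$
s_{jl}(y)=A_lh_{jl}(2^ly),\qquad
A_l=\begin{cases}2^{-la},&l\le0,\\2^{-l(1+\alpha)},&l>0,\end{cases}
$$

where the $h_{jl}$ form a bounded set of Schwartz functions with transforms supported in $1/2\le|t|\le2$.

We claim that $s_j=\sum_ls_{jl}$ in the seminorm. The series over $l>-N$ converges uniformly. The remainder $s_j-\sum_{l>-N}s_{jl}$ is the convolution of $s_j$ with $2^{-N}\hat\varphi(2^{-N}\cdot)$. By (B), $s_j^{(d)}$ is Hölder continuous of order $a-d$ on $\mathbb R$, and $s_j^{(d+1)}$ vanishes at infinity. Hence the remainder, less its Taylor polynomial of degree $d$, is bounded by $C|y|^a$ uniformly in $N$ and tends to zero pointwise. Dominated convergence proves the claim.

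For an integer $q\ge1$, apply Lemma 3(i) and (ii) to $h_{jl}$ with $L=\pi q$, and rescale using (8). This gives functions $v_{jl}$, with at most $q$ positive frequencies that do not depend on $j$, such that

$$
[s_{jl}-v_{jl}]\le C2^{-\sigma|l|}(1+q)^{-(1+\alpha)/2},\qquad\sigma=b-a.
$$

For $q=0$ the same bound holds with $v_{jl}=0$. Choose $q=q_l=\lfloor k2^{-\sigma|l|/(1+\alpha)}\rfloor$. The right side is then at most $C2^{-\sigma|l|/2}k^{-(1+\alpha)/2}$. For $l_0$ large, independently of $k$, the indices $|l|>l_0$ use at most $\varepsilon k$ points and contribute an error of at most $(\varepsilon/2)k^{-(1+\alpha)/2}$. Take $\chi(t)=\sum_{|l|\le l_0}\psi(2^{-l}t)$. $\square$

3.3. *The exact rate.* We can now prove the main result.

THEOREM 1. *Under* (A) *and* (B)*,*

$$
\lim_{k\to\infty}k^{1+\alpha}\Lambda_k=K:=\frac{2\zeta(1+\alpha)}{(2\pi)^\alpha}\Big(\int_0^\infty\Omega(t)^{1/(2+\alpha)}dt\Big)^{2+\alpha}.
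$$

*Equivalently,*

$$
\sup_{|D|\le k}\operatorname{eff}_c(G_n^*(D),S_n)=1-\frac{K+o(1)}{I_{S_n}\,k^{1+\alpha}}.
$$

*Moreover, if $K>0$, $|D_k|\le k$ and $k^{1+\alpha}\Lambda(D_k)\to K$, then the empirical distribution of $D_k$ converges weakly to the law with density $p^*=\Omega^{1/(2+\alpha)}/W$ on $(0,\infty)$.*

PROOF. Every sequence of designs with $|D_k|\le k$ has a subsequence to which Lemma 2 applies, and then $\int p\le1$. When $\int\Omega p^{-1-\alpha}$ is finite, Hölder's inequality gives

$$
W^{2+\alpha}\le\Big(\int_0^\infty\Omega p^{-1-\alpha}dt\Big)\Big(\int_0^\infty p\,dt\Big)^{1+\alpha}. \tag{9}
$$

Thus $\liminf k^{1+\alpha}\Lambda_k\ge\kappa W^{2+\alpha}=K$. If $k^{1+\alpha}\Lambda(D_k)\to K>0$, every vague limit must have $\int p=1$ and equality in (9). It therefore has no singular part and $p=p^*$. This proves the last assertion.

For the upper bound, fix $\varepsilon>0$ and take $\chi$ from Lemma 4. Divide a compact interval of $(0,\infty)$ containing the positive part of its support into $N$ equal pieces. Enlarge each about its center by the factor $1+\varepsilon$, and call the resulting closed intervals $J_1,\ldots,J_N$. For large $N$ they lie in $(0,\infty)$. By convergence of Riemann sums, we can fix $N$ and numbers $m_l>\max_{J_l}\Omega^{1/(2+\alpha)}$ with pairwise irrational ratios such that

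$$
\sum_lm_l|J_l|<W_\varepsilon:=(1+\varepsilon)W+\varepsilon.
$$

Put $p_l=m_l/W_\varepsilon$. Write $\chi=\sum_l\chi_l$, where $\chi_l$ is smooth, even, supported in $J_l\cup(-J_l)$, and takes values in $[0,1]$.

Approximate $s_j^{\chi_l}$ by its periodization with period $2\pi kp_l$. By Lemma 3(i), this uses at most $\sum_l(1+kp_l|J_l|)$ frequencies in all, the same for every $j$. That number is at most $k$ when $k$ is large. By Lemma 3(iii), $k^{1+\alpha}$ times the total squared error in approximating $s_1^\chi,\ldots,s_n^\chi$ tends to

$$
\kappa\sum_lp_l^{-1-\alpha}\int_0^\infty\chi_l^2\Omega\,dt\le\kappa W_\varepsilon^{1+\alpha}\sum_lm_l|J_l|\le\kappa W_\varepsilon^{2+\alpha}.
$$

Adjoin the design of Lemma 4. The triangle inequality and the monotonicity of $\Lambda_k$ give

$$
\limsup k^{1+\alpha}\Lambda_k\le(1+\varepsilon)^{1+\alpha}\big\{(\kappa W_\varepsilon^{2+\alpha})^{1/2}+C\varepsilon\big\}^2,
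$$

with $C$ independent of $\varepsilon$. Let $\varepsilon\to0$. $\square$

REMARK 1. The theorem concerns conditional information at a fixed parameter value and sample path. As in [7], the best design may depend on both, and we do not study the effect of estimating it. For the autoregressive coefficient in Section 6, the design and the efficiency depend on neither, nor on $n$.

REMARK 2. For a vector parameter with $\mathbf I_{S_n}$ nonsingular, apply the results to all components of the vectors $\mathbf I_{S_n}^{-1/2}\mathbf s_j$. Then $\Lambda=\operatorname{tr}\{\mathbf I_{S_n}^{-1}(\mathbf I_{S_n}-\mathbf I_{G_n^*})\}$. The determinant efficiency $|\mathbf I_{G_n^*}|/|\mathbf I_{S_n}|$ used in [7] lies between $1-\Lambda$ and $e^{-\Lambda}$. Its supremum over designs of size $k$ is therefore $1-(K+o(1))k^{-1-\alpha}$.

**4. The rate of the stepwise procedure.** In this section $0<\alpha<2$, and we add one condition.

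(C) $f_j\in C^2$ and $|f_j^{(m)}(y)|\le C\langle y\rangle^{-1-\alpha-m}$ for $m=1,2$.

We show that every design, however irregular, can be improved by a definite amount with one more point. The residual is tested on bump functions placed in the gaps of the design, an idea borrowed from a posteriori error analysis of finite elements (Verfürth [15]).

LEMMA 5. *Let $0<\alpha<2$ and assume* (A)–(C)*. There is $c>0$ such that every design satisfies*

$$
\Delta(D)\ge c\,\Lambda(D)^{(2+\alpha)/(1+\alpha)}.
$$

PROOF. Put $\eta=\Delta(D)^{1/2}\le I_{S_n}^{1/2}$ and

$$
\delta(t)=\min\{1,\operatorname{dist}(t,Z(D))\},\qquad R_j(t)=\int r_j(y)e^{ity}f_j(y)\,dy.
$$

The function $\delta$ is even and 1-Lipschitz, and $\delta(t)\le|t|$. Since $\alpha<2$, condition (A) gives $\|e^{it\cdot}-e^{i\tau\cdot}\|_j\le C\min(1,|t-\tau|)^{\alpha/2}$. As $R_j$ vanishes on $Z(D)$, (1) yields

$$
|R_j(t)|\le C\eta\,\delta(t)^{\alpha/2}. \tag{10}
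$$

Next, $s_j(y)-s_j(0)=\int\omega_j(t)(e^{ity}-1)\,dt$. Indeed, the transforms of the two sides agree off the origin, so the sides differ by a polynomial. That polynomial vanishes at $0$ and is $O(|y|^a)$ at infinity with $a<1$, so it is zero. By (2), the integral converges absolutely in $L^2(f_j)$. Therefore

$$
\Lambda(D)=\sum_j(r_j,s_j)_j=\sum_j\int\omega_jR_j\,dt\le C\eta\sum_j\int|\omega_j|\delta^{\alpha/2}dt.
$$

We may assume $\eta>0$. Dropping the index $j$, it now suffices to prove

$$
\int|\omega|\delta^{\alpha/2}dt\le C\eta^{\alpha/(2+\alpha)}, \tag{11}
$$

for then $\Lambda(D)\le C\Delta(D)^{(1+\alpha)/(2+\alpha)}$.

Fix an even $\varphi\in C_c^\infty(-1/2,1/2)$ with $\int\varphi=1$ and $\int x^2\varphi(x)\,dx=0$. Let $t\notin Z(D)$ and $0<\rho\le\delta(t)$, and put $\varphi_{t,\rho}(\tau)=\rho^{-1}\varphi((\tau-t)/\rho)$. The support of this function misses $Z(D)$ and lies in $|\tau|\ge|t|/2$. Taylor's formula and (2) give

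$$
\Big|\omega(t)-\int\omega\varphi_{t,\rho}\,d\tau\Big|\le C\rho^3|t|^{-4-a}. \tag{12}
$$

The function $u(y)=e^{-ity}\hat\varphi(\rho y)$ has $\tilde u=\varphi_{t,\rho}$, so it annihilates $V_D$. With $F_\rho(x)=\hat\varphi(x)/f(x/\rho)$, Fourier inversion gives

$$
\int\omega\varphi_{t,\rho}\,d\tau=\int su\,dy=\int ru\,dy=\int\hat F_\rho(\xi)R(\rho\xi-t)\,d\xi. \tag{13}
$$

Let $m=1$ if $\alpha<1$ and $m=2$ otherwise, so that $(1+\alpha)/2<m\le1+\alpha$. By (A) and (C), for $0\le q\le m$ the $q$th derivative of $x\mapsto1/f(x/\rho)$ is bounded by

$$
C\rho^{-q}\langle x/\rho\rangle^{1+\alpha-q}\le C\rho^{-1-\alpha}\langle x\rangle^{1+\alpha}.
$$

Hence, by the Cauchy–Schwarz inequality,

$$
\int|\hat F_\rho(\xi)|(1+|\xi|)^{\alpha/2}d\xi\le C\|F_\rho\|_{H^m}\le C\rho^{-1-\alpha}.
$$

Since $\delta(\rho\xi-t)\le\delta(t)(1+|\xi|)$, we conclude from (10), (12) and (13) that

$$
|\omega(t)|\le C\big\{\eta\,\delta(t)^{\alpha/2}\rho^{-1-\alpha}+\rho^3|t|^{-4-a}\big\},\qquad0<\rho\le\delta(t). \tag{14}
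$$

Let $\rho_0>0$ be the value of $\rho$ at which the two terms in braces are equal. If $\rho_0\ge\delta(t)$, take $\rho=\delta(t)$. This gives $|\omega|\le C\eta\delta^{-1-\alpha/2}$, and so

$$
|\omega|\delta^{\alpha/2}\le C\eta^{\alpha/(2+\alpha)}|\omega|^{2/(2+\alpha)}. \tag{15}
$$

If $\rho_0<\delta(t)$, take $\rho=\rho_0$. With $\vartheta=3/(4+\alpha)$, this gives

$$
|\omega|\delta^{\alpha/2}\le C\eta^\vartheta\min(1,|t|)^{(1+\vartheta)\alpha/2}|t|^{-(4+a)(1-\vartheta)}. \tag{16}
$$

The right side of (15) is integrable by (2). In (16), the exponent of $|t|$ near zero is $-1+(1-\vartheta)(\alpha/2-a)>-1$. At infinity it is $-(4+a)(1+\alpha)/(4+\alpha)<-1$. Finally, $\vartheta\ge\alpha/(2+\alpha)$ because $\alpha<2$, and $\eta$ is bounded. Integrating (15) and (16) proves (11). $\square$

THEOREM 2. *Let $0<\alpha<2$ and assume* (A)–(C)*. Every stepwise sequence satisfies*

$$
0<K\le\liminf_{k\to\infty}k^{1+\alpha}\Lambda(D_k)\le\sup_{k\ge1}k^{1+\alpha}\Lambda(D_k)\le C\gamma^{-1-\alpha}.
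$$

PROOF. A polynomial satisfying (B) with $a<1$ is constant, and a constant score is zero. Since $I_{S_n}>0$, it follows that $K>0$. The lower bound is then Theorem 1.

Write $x_k=\Lambda(D_k)>0$ and $\beta=1/(1+\alpha)$. Lemma 5 gives $x_{k+1}\le x_k(1-c\gamma x_k^\beta)$. Since $(1-u)^{-\beta}\ge1+\beta u$ on $[0,1)$, we get $x_{k+1}^{-\beta}\ge x_k^{-\beta}+c\beta\gamma$. Hence $x_k\le(c\beta\gamma k)^{-1-\alpha}$. $\square$

REMARK 3. For a vector parameter, [7] maximizes the determinant of the information at each step. Once that matrix is nonsingular, it stays between two fixed positive definite matrices. Gains in the determinant are then within constant factors of gains in the trace of Remark 2, so Theorem 2 applies with some $\gamma>0$.

REMARK 4. We do not claim that the stepwise procedure attains the constant $K$. Its order for $\alpha\ge2$ is left open.

**5. Comparison with uniform spacing.** The usual design is $\{\tau,2\tau,\ldots,k\tau\}$. Let $U_k$ be the infimum of its loss over all spacings $\tau>0$.

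PROPOSITION 2. *Assume* (A) *and* (B)*.*

(i) *If $\Omega$ has unbounded support, then $U_k/\Lambda_k\to\infty$.*

(ii) *If, for some $j$, $s_j(y)=b_1\log y+b_0+o(1)$ as $y\to\infty$ with $b_1\ne0$, then $U_k\ge ck^{-\alpha}$ for all large $k$.*

PROOF. (i) Given spacings $\tau_k$, pass to a subsequence on which $k\tau_k$ converges in $[0,\infty]$. The limit measure in Lemma 2 is a point mass at $0$, a uniform law on a bounded interval, or zero. In each case $p$ vanishes on a half-line, so the bound of Lemma 2 is infinite.

(ii) Since $s_j$ is not a polynomial, there are $t_0>0$ and $\varphi\in C_c^\infty(t_0,\infty)$ with $\int\omega_j\varphi\ne0$. Let $u$ be the Schwartz function with $\tilde u=\varphi$. If $k\tau\le t_0$, then $u$ annihilates $V_D$, and

$$
\Big|\int\omega_j\varphi\,dt\Big|^2=\Big|\int r_ju\,dy\Big|^2\le\Lambda(D)\int\frac{|u|^2}{f_j}\,dy.
$$

So $\Lambda(D)\ge c$ in this case.

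If $k\tau>t_0$, the functions in $V_D$ have a common period $L\in[2\pi k/t_0,4\pi k/t_0]$. Then $r_j(y+L)-r_j(y)=s_j(y+L)-s_j(y)$, which is bounded away from zero on $[L,2L]$ for large $k$. Thus $\int_L^{3L}r_j^2\,dy\ge cL$, and (A) gives $\Lambda(D)\ge cL^{-\alpha}$. $\square$

**6. Examples.** Both examples concern the process $Y_j=\phi Y_{j-1}+\varepsilon_j$, with i.i.d. errors of density $f$. The score for $\phi$ is $s_j(y)=Y_{j-1}s_0(y-\phi Y_{j-1})$, where $s_0=-f'/f$. Since $V_D$ is translation invariant,

$$
1-\operatorname{eff}_c(G_n^*(D),S_n)=I_0^{-1}\inf_{v\in V_D}\int(s_0-v)^2f\,dy,\qquad I_0=\int s_0^2f\,dy.
$$

The right side is free of $n$, $\phi$ and the data. The designs can therefore be fixed in advance, and the efficiency statements for $\phi$ hold uniformly in all three.

EXAMPLE 1. *Symmetric stable errors.* Let the errors have characteristic function $e^{-|t|^\alpha}$, $0<\alpha<2$, as in Example 1 of [7]. The density is smooth and positive, and $f(y)\sim c_\alpha|y|^{-1-\alpha}$ with $c_\alpha=\pi^{-1}\Gamma(1+\alpha)\sin(\pi\alpha/2)$ (Zolotarev [17]). This gives (A).

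To check (B) and (C), suppose that $\beta>0$ and $|F^{(m)}(t)|\le C_{m,M}|t|^{\beta-m}\langle t\rangle^{-M}$ for $t\ne0$ and all $m,M$. A dyadic decomposition as in Lemma 1, now in $t$, gives $\hat F^{(m)}(y)=O(\langle y\rangle^{-1-\beta-m})$. Apply this to $e^{-|t|^\alpha}-e^{-t^2}$ with $\beta=\alpha$, and to $\partial_\alpha e^{-|t|^\alpha}$ with any $\beta\in(0,\alpha)$. We obtain (C), and also (B) for the location, scale and index scores, with any $a\in(0,\alpha/2)$.

For estimation of $\phi$, Theorem 1 gives

$$
1-\sup_{|D|\le k}\operatorname{eff}_c\sim\frac{4c_\alpha\zeta(1+\alpha)}{(2\pi)^\alpha I_0}\Big(\int_0^\infty|\hat s_0(t)|^{2/(2+\alpha)}dt\Big)^{2+\alpha}k^{-1-\alpha},
$$

and the stepwise procedure attains this order.

Now take $\alpha$ as the parameter. The function $\partial_\alpha e^{-|t|^\alpha}$ differs from a smoothly truncated $-|t|^\alpha\log|t|$ by a function $F$ as above, with any $\beta<2\alpha$. Off the origin, the transform of $-|t|^\alpha\log|t|$ is $\partial_\alpha(c_\alpha|y|^{-1-\alpha})$, and truncation changes it by a term that decreases rapidly at infinity. Hence

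$$
\partial_\alpha\log f(y)=-\log|y|+\partial_\alpha\log c_\alpha+o(1).
$$

By Proposition 2, every uniform grid loses at least $ck^{-\alpha}$ of the information about $\alpha$. The stepwise procedure loses only $O(k^{-1-\alpha})$.

EXAMPLE 2. *Student errors.* With $\nu>0$ degrees of freedom, conditions (A)–(C) hold with $\alpha=\nu$, and all quantities are explicit:

$$
c^\pm=\frac{\nu^{\nu/2}\Gamma((\nu+1)/2)}{\sqrt\pi\,\Gamma(\nu/2)},\qquad
|\hat s_0(t)|=\frac{\nu+1}2e^{-\sqrt\nu|t|},\qquad I_0=\frac{\nu+1}{\nu+3}.
$$

The limiting law of asymptotically optimal frequencies for $\phi$ is exponential with mean $(\nu+2)/(2\sqrt\nu)$, and

$$
1-\sup_{|D|\le k}\operatorname{eff}_c\sim\frac{c^+\zeta(1+\nu)(\nu+1)(\nu+3)}{(2\pi)^\nu}\Big(\frac{\nu+2}{2\sqrt\nu}\Big)^{\nu+2}k^{-1-\nu}.
$$

For Cauchy errors, $\nu=1$, the right side is $9/(4k^2)$. By Proposition 2(i), uniform spacing fails to attain the optimal order for every $\nu$.
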